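# Beyond Youla, System-Level and Input-Output Coordinates: Quadratic Invariance Characterizes Hidden Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Furieri, Papachristodoulou, Li and Kamgarpour showed that the Youla, system-level and input-output parameterizations are affinely equivalent. They concluded that a subspace constraint on the controller is convex in these coordinates exactly when it is quadratically invariant (QI). We extend this conclusion to arbitrary continuous convex reformulations. These may be nonlinear, depend on the cost, use auxiliary variables and lose a constant factor. The obstruction is quantitative. Under a non-QI sparsity, delay or linear-equality constraint, every feasible controller is an arbitrarily bad strict local minimum of some standard $\mathcal H_2$ problem, behind an arbitrarily high barrier. The same plant has such a barrier for the $\mathcal H_\infty$ and $\ell_1$ costs.

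## 1. Known results and what is new

**Parameterizations.** The paper [1] gives affine maps among the Youla, system-level (SLP) and input-output (IOP) parameterizations. Two further closed-loop parameterizations were found in [2], a common derivation in [3], and a kernel form in [4].

**Necessity of QI.** Rotkowitz and Lall [5] proved that QI gives convexity in the Youla parameter. Lessard and Lall [6] proved the converse. Under invertibility assumptions, they also proved that QI is necessary for convexity of the set of closed-loop maps. The paper [1] transfers this to SLP and IOP. These results do not exclude nonlinear, cost-dependent changes of variables, such as those used in LMI synthesis and extended convex lifting [7].

**Landscapes.** Unconstrained full-order LQG has no spurious local minima [8]. Neither does finite-horizon LQG under QI sparsity constraints [9]. Furieri and Kamgarpour [9] also found non-QI instances with this property, so QI is not necessary for a benign landscape of an individual cost. Particular static decentralized problems have disconnected feasible sets [10].

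**What is new.** We prove that QI is equivalent to each of the following:

- every cost has some convex reformulation;
- every cost has connected sublevel sets;
- no quadratic cost has a spurious local minimum.

The plant may be unstable, and controllers may have any order. For sparsity, delay and linear-equality constraints, ordinary closed-loop norms suffice as costs. To my knowledge, earlier necessity theorems concern only convexity in closed-loop coordinates.

## 2. Setting and results

As in [1], time is discrete. Put $\lambda=1/z$. A real rational matrix is *proper* if it has no pole at $\lambda=0$, and *stable* if it has no pole in $|\lambda|\le1$. A *unit* is a stable square matrix with a stable inverse.

For a matrix power series $X$, let $[X]_k$ be its $k$th coefficient and $\pi_nX$ its truncation to degree at most $n$. Write

$$\langle X,Y\rangle=\sum_k\operatorname{tr}([X]_k^{\mathsf T}[Y]_k),\qquad \|X\|_2^2=\langle X,X\rangle,\qquad |X|_n=\|\pi_nX\|_2 .$$

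Topological terms refer to coefficientwise convergence.

A *standard norm* is the $\mathcal H_2$, $\mathcal H_\infty$ or $\ell_1$ (peak-to-peak) norm. Let $\|X\|_{\rm abs}$ be the sum of the absolute values of all scalar coefficients. On stable $m\times p$ matrices, each standard norm satisfies

$$m^{-1/2}\|X\|_2\le\|X\|\le\|X\|_{\rm abs}.$$

Each also dominates every scalar coefficient, and is a supremum of linear functionals that involve finitely many coefficients.

### Constraints

Fix a strictly proper $p\times m$ plant $G$, and let $\mathcal C_{\rm stab}$ be its set of internally stabilizing controllers. Throughout, $\mathcal L$ is a closed real subspace of the proper $m\times p$ matrices. We assume that its stable elements are dense in it and that

$$\mathcal F=\mathcal C_{\rm stab}\cap\mathcal L\neq\emptyset .$$

The subspace is *QI under $G$* if $KGK\in\mathcal L$ for all $K\in\mathcal L$.

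We call $\mathcal L$ *structured* if it has one of two forms.

- **(E) Linear equalities.** $\mathcal L$ consists of the proper elements of an $\mathbb R(\lambda)$-linear subspace. This includes sparsity, symmetry, identical local controllers and relative feedback.
- **(P) Sparsity and delay patterns.** $\mathcal L=\{K:\operatorname{ord}K_{ij}\ge d_{ij}\}$, where $d_{ij}\in\{0,1,\dots,\infty\}$ and $\operatorname{ord}$ is the order of vanishing at $\lambda=0$.

Both types are closed. Their stable elements are dense, because we can multiply $K$ by a scalar polynomial that clears its denominators and is congruent to $1$ modulo $\lambda^n$.

### Costs

Consider a stabilizable and detectable generalized plant with $P_{22}=G$. Its closed-loop map is $T_{11}+T_{12}QT_{21}$, where $Q$ is the Youla parameter. Call the plant *regular* if $T_{12}$ and $T_{21}$ are units. A *standard cost* is a standard norm of the closed-loop map of a regular plant.

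A *quadratic cost* has the form

$$J=\big(\|Q-S\|_2^2+\|\Phi(Q)-\tau\|_2^2\big)^{1/2},$$

where $S$ is stable and $\Phi$ is a linear map from finitely many coefficients of $Q$ to a Euclidean space. By [1], all these costs are also convex in the SLP and IOP variables.

### Lifts and traps

**Definition (convex lift).** Let $\kappa\ge1$. A *$\kappa$-lift* of a cost $J$ consists of a convex subset $\mathcal X$ of a real vector space, a quasiconvex function $\hat J:\mathcal X\to\mathbb R$, and a map $\varphi:\mathcal X\to\mathcal F$ that is continuous on line segments. We require:

1. $J(\varphi(x))\le\hat J(x)$ for all $x$.
2. For every $K\in\mathcal F$, every neighbourhood $O$ of $K$ and every $t>\kappa J(K)$, some $x$ has $\varphi(x)\in O$ and $\hat J(x)<t$.

All the data may depend on $J$. The map $\varphi$ need not be injective or surjective. The definition is modelled on LMI reformulations, where $x$ contains Lyapunov variables and $\hat J$ is a performance bound.

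**Definition (trap).** Let $0<\varepsilon<1/2$, let $K_0\in\mathcal F$, and put

$$\Sigma=\{K\in\mathcal F:J(K)\le J(K_0)/\varepsilon\}.$$

Then $K_0$ is an *$\varepsilon$-trap* of $J$ if there is an open set $\Omega\ni K_0$ such that:

- **(T1)** $\inf_{\mathcal F}J<\varepsilon J(K_0)$;
- **(T2)** $\Omega\cap\Sigma$ is closed in $\Sigma$;
- **(T3)** $J\ge(1-\varepsilon)J(K_0)$ on $\Omega\cap\Sigma$.

The trap is *strict* if $J(K)>J(K_0)$ for all other $K\in\Omega\cap\Sigma$. In that case $K_0$ is a strict local minimizer on $\mathcal F$.

Thus a trap is worse than optimal by a factor exceeding $1/\varepsilon$. Any feasible path that improves on it by more than a fraction $\varepsilon$ must first raise the cost by a factor exceeding $1/\varepsilon$.

**Theorem 1.** *Suppose $\mathcal L$ is not QI under $G$. Let $K_0\in\mathcal F$ and $0<\varepsilon<1/2$ be arbitrary.*

*(a) If $\mathcal L$ is structured, there is a regular plant with $P_{22}=G$ for which $K_0$ is an $\varepsilon$-trap of the $\mathcal H_2$, $\mathcal H_\infty$ and $\ell_1$ costs simultaneously. The $\mathcal H_2$ trap is strict.*

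*(b) For general $\mathcal L$, the controller $K_0$ is a strict $\varepsilon$-trap of some quadratic cost.*

**Theorem 2.** *Fix $\kappa\ge1$. Let $\mathcal J$ be the class of quadratic costs. If $\mathcal L$ is structured, $\mathcal J$ may instead be the class of standard costs for any one standard norm. The following are equivalent.*

1. *$\mathcal L$ is QI under $G$.*
2. *The feasible set is convex in Youla coordinates, or equivalently in SLP or IOP coordinates.*
3. *Every $J\in\mathcal J$ has a $\kappa$-lift.*
4. *Every sublevel set in $\mathcal F$ of every $J\in\mathcal J$ is connected.*

*For the quadratic class and the standard $\mathcal H_2$ class, they are also equivalent to:*

5. *Every local minimizer on $\mathcal F$ of every $J\in\mathcal J$ is global.*

The equivalence of 1 and 2 is the conclusion of [1, 5, 6]. The new content is that each of 3, 4 and 5 implies 1.

The next elementary observation shows that the affine equivalence in [1] is forced. It also explains why lifts must be allowed to depend on the cost.

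**Proposition 3.** *Let $\varphi$ be any map from a convex set into $\mathcal C_{\rm stab}$. If $J\circ\varphi$ is convex for every standard $\mathcal H_2$ cost $J$, then the Youla parameter of $\varphi(x)$ is affine in $x$.*

The difficulty in Theorem 1(a) is that a standard cost weights $Q$ only by left and right multiplication. Nonconvexity alone does not produce local minima for such weights. For example, the constant matrices of rank at most one form a nonconvex set on which minimizing $\|AQB-S\|_F$, with $A,B$ invertible, is the benign Eckart–Young problem.

## 3. Preliminaries

Fix $K_0\in\mathcal F$. Take the usual observer-based doubly coprime factorization [11]

$$G=N_rM_r^{-1}=M_l^{-1}N_l,\qquad
\begin{bmatrix}U_l&-V_l\\-N_l&M_l\end{bmatrix}
\begin{bmatrix}M_r&V_r\\N_r&U_r\end{bmatrix}=I .$$

The Youla theorem says that

$$K=(V_r+M_rQ)(U_r+N_rQ)^{-1}$$

is a bijection from the stable matrices $Q$ onto $\mathcal C_{\rm stab}$. Shift $U_l,V_l,U_r,V_r$ by the parameter of $K_0$, so that $K_0=V_rU_r^{-1}=U_l^{-1}V_l$ corresponds to $Q=0$. Since $N_l$ and $N_r$ are strictly proper, $U_l$ and $U_r$ have proper inverses.

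The Bézout identity gives $\Delta:=K-K_0=U_l^{-1}Q(U_r+N_rQ)^{-1}$. Put

$$H=N_rU_l=G(I-K_0G)^{-1},\qquad X=U_l^{-1}QU_r^{-1}.$$

Then $H$ is stable and strictly proper, and

$$\Delta=X(I+HX)^{-1},\qquad X=\Delta(I-H\Delta)^{-1}.\tag{1}$$

In particular, $K\mapsto Q$ is a homeomorphism.

Also put $\tilde H=U_r^{-1}N_r$ and $\mathcal T=U_l\mathcal LU_r$. A stable $Q$ is *feasible*, meaning that $K\in\mathcal F$, exactly when

$$h(Q):=Q(I+\tilde HQ)^{-1}\in\mathcal T.\tag{2}$$

**Lemma 4.** *For any units $A,B$ and any stable $S$, some regular plant has closed-loop map $AQB-S$.*

*Proof.* Let $(A_G,B_G,C_G)$ be the realization of $G$ and $L$ the observer gain used in the factorization. Then $M_l^{-1}=I-C_G(zI-A_G)^{-1}L$. Define

$$x^+=A_Gx+B_Gu-LBw,\qquad y=C_Gx+Bw,$$

with regulated output $A(U_lu-V_ly)-Sw$. Only stable filters have been added in cascade, so stabilizability and detectability are preserved.

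We have $M_ly=N_lu+Bw$. With $u=Ky$, the Bézout identity gives $y=(U_r+N_rQ)Bw$ and $U_lu-V_ly=QBw$. ∎

Write $W=AQB$. For a standard cost $J=\|W-S\|$ we have $J(K_0)=\|S\|$, and

$$K\in\Sigma\ \Longrightarrow\ \|W\|_2\le\sqrt m\,(1+1/\varepsilon)\|S\|_{\rm abs}.\tag{3}$$

For the $\mathcal H_2$ cost,

$$J(K)^2-J(K_0)^2=\|W\|_2^2-2\langle S,W\rangle.\tag{4}$$

**Lemma 5.** *(a) If $\mathcal L$ is QI under a strictly proper $G'$, then $\Delta(I\pm G'\Delta)^{-1}\in\mathcal L$ for all $\Delta\in\mathcal L$.*

*(b) If $\mathcal L$ is not QI under $G$, then it is not QI under $H$, and some feasible Youla parameter $D$ lies outside $\mathcal T$.*

*Proof.* (a) This is the argument of [5]. By polarization, $\mathcal L$ is closed under the product $\Delta\circ\Delta'=\Delta G'\Delta'+\Delta'G'\Delta$. By induction it contains every $\Delta(G'\Delta)^n$. Sum the Neumann series and use closedness.

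(b) Suppose $\mathcal L$ is QI under $H$, and form $\circ$ with $G'=H$. By (a), $\bar K=K_0(I+HK_0)^{-1}\in\mathcal L$. Since $G=H(I+K_0H)^{-1}=H-H\bar KH$, every $\Delta\in\mathcal L$ satisfies

$$\Delta G\Delta=\Delta H\Delta-\tfrac12\big(\Delta\circ(\Delta\circ\bar K)-(\Delta H\Delta)\circ\bar K\big)\in\mathcal L .$$

This proves the first claim.

Now suppose that all feasible parameters lie in $\mathcal T$. For stable $\Delta\in\mathcal L$ and small real $t$, the matrix $X_t=t\Delta(I-tH\Delta)^{-1}$ is stable. Hence $U_lX_tU_r$ is feasible, and so $X_t\in\mathcal L$. It follows that

$$\Delta H\Delta=\lim_{t\to0}(X_t-t\Delta)/t^2\in\mathcal L .$$

By density, $\mathcal L$ is QI under $H$, a contradiction. ∎

## 4. Proof of Theorem 1(a) for linear equalities

We construct a family of weights that fixes $D$, and evaluate it at a divergent power series. Truncating the series then gives the required rational weights.

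The next fact is classical. We include its proof.

**Lemma 6.** *Let $\sigma=\sum_j j!\,\lambda^j$. No nonzero polynomial whose coefficients are convergent power series vanishes at $\sigma$.*

*Proof.* Let $P$ be such a polynomial of least degree. Then $P'(\sigma)\ne0$; let $e$ be its order. Write $\sigma=\bar\sigma+\lambda^{e+1}t_0$ with $\bar\sigma=\pi_{e+1}\sigma$, so that $t_0(0)=0$. We have

$$P(\bar\sigma+\lambda^{e+1}t)=P(\bar\sigma)+\lambda^{e+1}P'(\bar\sigma)t+\lambda^{2e+2}t^2(\cdots),$$

and $P'(\bar\sigma)$ has order $e$. Setting $t=t_0$ shows that $\lambda^{2e+2}$ divides $P(\bar\sigma)$.

Dividing by $\lambda^{2e+1}$ gives an analytic function $f(\lambda,t)$ with $f(0,0)=0$, $\partial_tf(0,0)\ne0$ and $f(\lambda,t_0)=0$. The formal solution vanishing at $0$ is unique, and it converges by the implicit function theorem. This contradicts the divergence of $\sigma$. ∎

Under (E), $\mathcal T$ is the set of proper elements of an $\mathbb R(\lambda)$-subspace $\mathbb T$. Write $\mathbb T=\ker\Lambda$, where $\Lambda$ is a linear map with coefficients in $\mathbb R[\lambda]$. Take $D$ from Lemma 5, so that $h(D)\in\mathbb T$ and $D\notin\mathbb T$.

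### Step 1. A group of weights fixing $D$

Call a pair $(E,F)$ of square matrices over $\mathbb R(\lambda)$ *admissible* if $E^2=0$, $F^2=0$ and $ED=DF$. Scalar multiples of admissible pairs are admissible. Let $\Gamma$ be the group generated by the corresponding maps

$$Y\mapsto(I+E)Y(I-F).$$

Each of these maps fixes $D$.

*Claim: the subspace $\mathcal Z=\{Y:gY\in\mathbb T\text{ for all }g\in\Gamma\}$ is zero.*

The subspace $\mathcal Z\subset\mathbb T$ is $\Gamma$-invariant. Subtracting the maps for $(E,F)$ and $(-E,-F)$ shows that it is also invariant under $Y\mapsto EY-YF$.

Choose bases over $\mathbb R(\lambda)$ in which $D=\operatorname{diag}(I_r,0)$, where $r\ge1$. Let $\mathcal B$ be the space of matrices supported in the leading $r\times r$ block. Let $E_{ij}$ denote the matrix with a single $1$ in position $(i,j)$.

Suppose $0\ne Y\in\mathcal Z$. For $j>r$, the pairs $(E_{1j},0)$ and $(0,E_{j1})$ are admissible. If $Y$ has a nonzero row $j>r$, replace it by $E_{1j}Y$. If the result has a nonzero column $j>r$, multiply it on the right by $E_{j1}$. This shows that $\mathcal Z\cap\mathcal B\ne0$.

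The pairs $(E_{ij},E_{ij})$ with $i\ne j$ and $i,j\le r$ are admissible. So $\mathcal Z\cap\mathcal B$ is invariant under commutators with $\mathfrak{sl}_r$. A nonzero subspace with this property contains $I_r$ or all traceless matrices. The first case is impossible because $D\notin\mathbb T$.

In the second case, consider $h(D)\in\mathbb T$. In the chosen bases, with $\tilde H$ transformed accordingly,

$$h(D)=\operatorname{diag}\big((I_r+\tilde H_{11})^{-1},0\big),$$

where $\tilde H_{11}$ is the leading $r\times r$ block. The trace of this block equals $\operatorname{tr}\big((I+\tilde HD)^{-1}\big)-(p-r)$. That expression is independent of the bases, and it equals $r$ at $\lambda=0$.

So $\mathbb T$ contains the traceless part of $\mathcal B$ and an element of $\mathcal B$ with nonzero trace. Hence $D\in\mathcal B\subset\mathbb T$, a contradiction. The claim follows.

### Step 2. Reduction to one parameter

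By finite dimensionality, there are $g_1,\dots,g_q\in\Gamma$ with $\bigcap_ig_i^{-1}\mathbb T=0$. Write each as a product of generators. Let $\psi\in\mathbb R[\lambda]$ be a common denominator of all the pairs used.

Choose real polynomials $p_1,\dots,p_q$ with $p_i(j)=\delta_{ij}$ for $j=0,\dots,q$. In the product $g_1\cdots g_q$, multiply every pair belonging to $g_i$ by $p_i(\psi s)$. This gives

$$\gamma_s(Y)=A(s)YB(s).$$

The matrices $A(s),B(s)$ have determinant one. Their entries lie in $\mathbb R[\lambda,s]$, because $p_i(0)=0$. Moreover $\gamma_s(D)=D$ and $\gamma_{i/\psi}=g_i$.

Let $d$ bound the degree of $\gamma_s$ in $s$. If $\Lambda\gamma_s(Y)=0$ for $s=0,\dots,d$, then this holds for all $s$. Taking $s=i/\psi$ gives $Y=0$.

### Step 3. The divergent weight

For formal power series $s,Y,W$, define

$$\Psi(s;Y,W)=\Lambda\Big(\gamma_s(Y)\big(I+\tilde H\gamma_s(W)\big)^{-1}\Big).$$

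Its $j$th coefficient is a polynomial in the coefficients of $s,Y,W$ of degree at most $j$.

For fixed $W$, the map $Y\mapsto(\Psi(s;Y,W))_{s=0,\dots,d}$ is linear over $\mathbb R[[\lambda]]$. By Step 2, one of its $mp\times mp$ minors $\mu(W)$ is nonzero at $W=0$. Choose $k$ with $[\mu(0)]_k\ne0$. Then choose $\delta>0$ such that $[\mu(W)]_k\ne0$ whenever $|W|_k\le\delta$. For these $W$ the map is injective.

We obtain the following implication:

$$Y,W\text{ convergent},\quad |W|_k\le\delta,\quad\Psi(\sigma;Y,W)=0\quad\Longrightarrow\quad Y=0.\tag{5}$$

Indeed, each component of $\det(I+\tilde H\gamma_s(W))\,\Psi(s;Y,W)$ is a polynomial in $s$ with convergent coefficients. By Lemma 6 it vanishes identically, and injectivity gives $Y=0$.

### Step 4. Truncation

Put $\sigma_n=\pi_n\sigma$ and use the coordinate

$$W=A(\sigma_n)^{-1}QB(\sigma_n)^{-1}.$$

Both weights are polynomial units. By (2), a stable $W$ is feasible exactly when $\Psi(\sigma_n;W,W)=0$. The parameter $Q=D$ corresponds to $W=D$ for every $n$.

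*Claim: given $C$, $k'$ and $\eta>0$, for all large $n$ we have*

$$W\text{ feasible},\quad\|W\|_2\le C,\quad|W|_k\le\delta\quad\Longrightarrow\quad|W|_{k'}\le\eta\|W\|_2.\tag{6}$$

Otherwise there are counterexamples $W_n\ne0$ for infinitely many $n$. Put $Y_n=W_n/\|W_n\|_2$, so that $\Psi(\sigma_n;Y_n,W_n)=0$. Along a subsequence, $W_n\to W$ and $Y_n\to Y$ coefficientwise.

The limits have bounded coefficients, so they are convergent series. They satisfy $|W|_k\le\delta$, $|Y|_{k'}\ge\eta$ and $\Psi(\sigma;Y,W)=0$. This contradicts (5).

### Step 5. The target

Consider the polynomial matrices $S$ for which

$$\langle S,Y\rangle=\theta\big(\Psi(\sigma;Y,0)\big)\quad\text{for all }Y,$$

where $\theta$ is some linear functional of finitely many coefficients. They form a real vector space. By (5), no nonzero bounded coefficient sequence annihilates it. By the Hahn–Banach theorem in $\ell^1$, it is dense for $\|\cdot\|_{\rm abs}$.

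Since $D\ne0$, we can choose such an $S$ with $\|D-S\|<\varepsilon\|S\|$ in all three standard norms. Let $C$ be the bound in (3).

Suppose $\theta$ involves only coefficients of degree at most $n_0$. For $n\ge n_0$, feasibility implies $\theta(\Psi(\sigma;W,W))=0$. The left side is a polynomial in $\pi_{n_0}W$ that does not depend on $n$. It has no constant term, and its linear part is $\langle S,W\rangle$. Hence there is $c_0$, independent of $n$, such that

$$|\langle S,W\rangle|\le c_0|W|_{n_0}^2\quad\text{for feasible }W\text{ with }\|W\|_2\le C.\tag{7}$$

### Step 6. The trap

For each standard norm, choose a linear functional $\zeta$ of finitely many coefficients with $\zeta\le\|\cdot\|$ and $\zeta(S)\ge(1-\varepsilon/2)\|S\|$. Let $k'\ge\max(k,n_0)$ bound the degrees these functionals involve.

Choose $\eta$ so small that $\eta C<\delta$, that $2c_0\eta^2<1$, and that

$$|W|_{k'}\le\eta C\ \Longrightarrow\ |\zeta(W)|\le\tfrac{\varepsilon}{2}\|S\|$$

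for each of the three norms. Fix $n\ge n_0$ for which (6) holds. Use Lemma 4 to realize the closed-loop map $W-S$, and put $\Omega=\{|W|_k<\delta\}$.

- The feasible point $W=D$ gives (T1).
- By (3) and (6), no point of $\Sigma$ has $|W|_k=\delta$. This gives (T2).
- On $\Omega\cap\Sigma$ we have $\|S-W\|\ge\zeta(S)-\zeta(W)\ge(1-\varepsilon)\|S\|$. This gives (T3).

Finally, on $\Omega\cap\Sigma$, equations (4), (6) and (7) show that the $\mathcal H_2$ cost satisfies

$$J(K)^2-J(K_0)^2\ge(1-2c_0\eta^2)\|W\|_2^2 .$$

So the $\mathcal H_2$ trap is strict. ∎

## 5. Proof of Theorem 1(a) for sparsity and delay patterns

A delay pattern may restrict only finitely many coefficients, so it needs a different construction. We confine two coefficients to a neighbourhood of a hyperbola. One branch contains $K_0$ and the other contains a much better controller.

By Lemma 5, $\mathcal L$ is not QI under $H$. Hence

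$$d_{ik}+\operatorname{ord}H_{kl}+d_{lj}<d_{ij}$$

for some indices. Necessarily $i\ne l$ and $k\ne j$. Relabel the inputs and outputs so that $i=k=1$ and $l=j=2$. Put

$$\alpha=d_{11},\quad\beta=d_{22},\quad\omega=\operatorname{ord}H_{12}\ge1,\quad g=[H_{12}]_\omega\ne0,\quad N=\alpha+\beta+\omega<d_{12}.$$

"The block" means the leading $2\times2$ block.

### Step 1. Normalization

The stable functions form a principal ideal domain. By the Hermite form, there are units $A_0,B_0$ such that $\mathsf U=A_0U_l$ is upper triangular and $\mathsf V=U_rB_0$ is lower triangular.

Multiplying by further triangular units, we can arrange that $\mathsf U\equiv I$ and $\mathsf V\equiv I$ modulo $\lambda^{N+1}$. This only requires scalar units with a prescribed truncation whose constant term is nonzero. Sufficiently long Taylor polynomials of $\pm\exp f$, for a suitable real polynomial $f$, provide them.

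Use the coordinate $Z=A_0QB_0=\mathsf UX\mathsf V$. It ranges over all stable matrices, and $Z\equiv X$ modulo $\lambda^{N+1}$.

### Step 2. A quadratic relation

If $\Delta\in\mathcal L$ is supported in the block, then so is $X$. Restricting all matrices to the block, (1) becomes

$$X=\frac{\Delta-(\det\Delta)\operatorname{adj}H}{\det(I-H\Delta)} .$$

Since $\operatorname{ord}\Delta_{12}>N$, the determinant $\det\Delta$ has order at least $\alpha+\beta$. Its coefficient of that degree is $[\Delta_{11}]_\alpha[\Delta_{22}]_\beta$. Therefore $Z_{11},Z_{22},Z_{12}$ have orders at least $\alpha,\beta,N$ respectively, and

$$[Z_{12}]_N=g\,[Z_{11}]_\alpha[Z_{22}]_\beta.\tag{8}$$

### Step 3. A second feasible point

Let $u_1=\mathsf U_{11}$ and $v_1=\mathsf V_{11}$. For small $b>0$, put

$$\xi=\frac{\lambda^\alpha}{u_1v_1},\qquad\rho=b\lambda^\beta u_1v_1,\qquad
X^*=\rho E_{22}+\xi(e_1+\rho H_{21}e_2)(e_1+\rho H_{12}e_2)^{\mathsf T}.$$

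On the block,

$$(X^*)^{-1}+H=\operatorname{diag}\big(\xi^{-1}+H_{11}+\rho H_{12}H_{21},\ \rho^{-1}+H_{22}\big).$$

So the corresponding $\Delta$ is diagonal with entries of orders $\alpha$ and $\beta$, and it lies in $\mathcal L$. By triangularity,

$$Z^*=\rho\,\mathsf UE_{22}\mathsf V+\lambda^\alpha\big(e_1+b\lambda^\beta v_1H_{21}\mathsf Ue_2\big)\big(e_1^{\mathsf T}+b\lambda^\beta u_1H_{12}e_2^{\mathsf T}\mathsf V\big).$$

This matrix is stable, hence feasible, and it is supported in the block. It equals $\lambda^\alpha E_{11}+O(b)$, where $O(b)$ refers to $\|\cdot\|_{\rm abs}$.

### Step 4. The weights

Put $a=b^2$ and $c=b(1-a)$, and define

$$r_1=ag\lambda^{\alpha+\omega},\qquad r_2=\frac{Z^*_{12}-r_1Z^*_{22}}{Z^*_{11}-r_1Z^*_{21}} .$$

Since $Z^*\equiv X^*$ modulo $\lambda^{N+1}$, the numerator has leading term $cg\lambda^N$ and the denominator has leading term $\lambda^\alpha$. The denominator is $\lambda^\alpha(1+O(b))$. So for small $b$, the function $r_2$ is stable and $O(b)$, with leading term $cg\lambda^{\beta+\omega}$.

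For $R'\ge R\ge1$, set

$$Z'=(I-r_1E_{12})Z(I-r_2E_{12}),$$

$$W=\operatorname{diag}(1,R^{-1},R',\dots,R')\;Z'\;\operatorname{diag}(1,R,R',\dots,R'),$$

$$S=\lambda^\alpha E_{11}+\frac ac\lambda^\beta E_{22}+\frac{1}{cgR}\lambda^NE_{12}.$$

By Lemma 4, $W-S$ is the closed-loop map of a regular plant.

At $Z=Z^*$ we have $Z'_{12}=0$. Hence the corresponding $W^*$ equals $\lambda^\alpha E_{11}+O(b)$, uniformly in $R$ and $R'$. Fix $b$ so small that

$$\|W^*-\lambda^\alpha E_{11}\|_{\rm abs}\le\varepsilon/4,\qquad a\le\varepsilon/4,\qquad a/c\le\varepsilon/8 .$$

For all large $R$ we then have $\|S-\lambda^\alpha E_{11}\|_{\rm abs}\le\varepsilon/4$. In every standard norm it follows that

$$1\le J(K_0)\le1+\varepsilon/4,\qquad\|W^*-S\|\le\varepsilon/2 .$$

This gives (T1). By (3), every point of $\Sigma$ satisfies $\|W\|_2\le C:=2\sqrt m(1+1/\varepsilon)$.

### Step 5. The error outside the block

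Define

$$x=[Z'_{11}]_\alpha,\qquad y=[Z'_{22}]_\beta,\qquad\nu=[Z'_{12}]_N/g,$$

$$q=xy-ay-cx=(x-a)(y-c)-ac,\qquad e=\nu-q .$$

Then

$$|\nu|\le\frac{\|W\|_2}{|g|R},\qquad\langle S,W\rangle=\frac{cx+ay+\nu}{c}=\frac{xy+e}{c}.\tag{9}$$

Regard $e$ as a polynomial in the free coefficients of $\pi_N\Delta$, where $\Delta\in\mathcal L$. By (8) and the leading terms of $r_1$ and $r_2$, it vanishes when $\Delta$ is supported in the block.

To first order, $\pi_NZ=\pi_N\Delta$. So the linear part of $e$ involves only block coefficients, and is therefore zero. Thus every monomial of $e$ has degree at least two and contains an off-block coefficient. On bounded sets,

$$|e|\le\text{const}\cdot|\Delta|_N\,|\Delta^{\rm off}|_N ,$$

where "off" denotes the part outside the block.

By (1), $\pi_N\Delta$ is a polynomial function of $\pi_NZ'$ that vanishes at $0$ and preserves block support. So the same estimate holds on bounded sets with $Z'$ in place of $\Delta$. Also,

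$$|Z'|_N\le R\|W\|_2,\qquad|Z'^{\,\rm off}|_N\le(R/R')\|W\|_2 .$$

For each $R$ we can therefore choose $R'$ so large that every feasible $W$ with $\|W\|_2\le C$ satisfies

$$|e|\le\frac{\|W\|_2^2}{R},\qquad\text{and hence}\qquad|q|\le\frac{c_1\|W\|_2}{R},\tag{10}$$

where $c_1=|g|^{-1}+C$.

### Step 6. The trap

Take $R>c_1C/(ac)$. On $\Sigma$ we then have $|q|<ac$, so $(x-a)(y-c)>0$. In particular $x\ne a$ on $\Sigma$. The open set $\Omega=\{x<a\}$ therefore contains $K_0$ and satisfies (T2).

The coefficient of $\lambda^\alpha$ in the $(1,1)$ entry of $S-W$ is $1-x$. So on $\Omega$,

$$J\ge1-x>1-\varepsilon/4\ge(1-\varepsilon)J(K_0).$$

This gives (T3).

On $\Omega\cap\Sigma$ we have $x<a$ and $y<c$. We claim that $xy\le q^2/(ac)$ there.

- If $xy\le0$, the claim is immediate.
- If $x,y<0$, then $q\ge\max(a|y|,c|x|)$.
- If $x,y>0$, then $-q=ay+x(c-y)=cx+y(a-x)\ge\max(ay,cx)$.

In the last two cases $q^2\ge ac\,xy$, as claimed. By (9) and (10),

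$$2\langle S,W\rangle\le\frac2c\Big(\frac{c_1^2}{acR^2}+\frac1R\Big)\|W\|_2^2\le\tfrac12\|W\|_2^2$$

for large $R$. By (4), the $\mathcal H_2$ trap is strict. ∎

## 6. Proof of Theorem 1(b)

Take $D$ from Lemma 5. Since $\mathcal T$ is closed, for large $n$ the truncation $v=\pi_nD$ satisfies

$$v\notin\pi_n\mathcal T,\qquad\|D-v\|_2<\tfrac\varepsilon2\|v\|_2 .$$

Let $\Pi$ be $\pi_n$ followed by orthogonal projection onto $v^\perp$. It is injective on $\pi_n\mathcal T$. Hence there is a polynomial matrix $u$ such that the functional

$$\ell(Q)=\langle v,Q\rangle+\langle u,\Pi Q\rangle$$

vanishes on $\mathcal T$.

For feasible $Q$ we have $h(Q)\in\mathcal T$, and $|Q-h(Q)|_n=O(|Q|_n^2)$ as $|Q|_n\to0$. So there are $\delta,c>0$ such that every feasible $Q$ with $|Q|_n\le\delta$ satisfies

$$|Q|_n\le c\|\Pi Q\|_2,\qquad|\ell(Q)|\le c\|\Pi Q\|_2^2.\tag{11}$$

Define

$$J^2=\|Q-v\|_2^2+\|R\,\Pi Q-u/R\|_2^2,\qquad\Omega=\{|Q|_n<\delta\}.$$

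As $R\to\infty$, the cost at $Q=0$ tends to $\|v\|_2$. Since $\Pi D=0$, the cost at $Q=D$ tends to $\|D-v\|_2$. So (T1) holds for large $R$.

On $\Sigma$ we have $\|\Pi Q\|_2=O(1/R)$ uniformly. By (11), for large $R$ no point of $\Sigma$ has $|Q|_n=\delta$. This gives (T2).

Finally, if $R^2\ge2c$, then on the feasible points of $\Omega$,

$$J(K)^2-J(K_0)^2=\|Q\|_2^2+R^2\|\Pi Q\|_2^2-2\ell(Q)\ge\|Q\|_2^2 .$$

This gives (T3) and strictness. ∎

## 7. Proofs of Theorem 2 and Proposition 3

*Proof of Theorem 2.* Suppose $\mathcal L$ is QI. By Lemma 5(a), a stabilizing $K$ lies in $\mathcal L$ exactly when

$$K(I-GK)^{-1}=(V_r+M_rQ)M_l\in\mathcal L .$$

This condition is affine in $Q$, so 2 holds. The passage to SLP and IOP uses the affine bijections of [1].

If 2 holds, every $J\in\mathcal J$ is a convex function on a convex set of Youla parameters. The Youla parameterization is then a 1-lift, and 3, 4 and 5 follow.

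Now suppose $\mathcal L$ is not QI. Choose $\varepsilon>0$ with $\kappa\varepsilon<1-\varepsilon$. By Theorem 1, some $J\in\mathcal J$ has an $\varepsilon$-trap $K_0$. The set $\Omega\cap\Sigma$ is open and closed in $\Sigma$ and contains $K_0$. By (T1) and (T3), it is not all of $\Sigma$. So 4 fails. In the quadratic and $\mathcal H_2$ cases the trap is strict, so 5 fails too.

Suppose this $J$ had a $\kappa$-lift. We use the familiar fact that convex lifts connect sublevel sets (cf. [12]).

Since $\kappa<1/\varepsilon$, there is $x_0$ with $\varphi(x_0)\in\Omega$ and $\hat J(x_0)<J(K_0)/\varepsilon$. By (T1), there is $x_1$ with $\hat J(x_1)<(1-\varepsilon)J(K_0)$. By (T3), $\varphi(x_1)\notin\Omega$.

By quasiconvexity, $\varphi$ maps the segment $[x_0,x_1]$ into $\Sigma$. Its image is connected and meets both $\Omega$ and its complement. This contradicts (T2), so 3 fails. ∎

*Proof of Proposition 3.* Let $Q(x)$ be the Youla parameter of $\varphi(x)$. By Lemma 4, the function $\|Q(x)-tS\|_2$ is convex for every stable $S$ and every real $t$. Its square is then convex, and so is

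$$\|Q(x)\|_2^2-2t\langle S,Q(x)\rangle .$$

Divide by $|t|$ and let $t\to\pm\infty$. This shows that $\langle S,Q(x)\rangle$ is both convex and concave. Hence every coefficient of $Q(x)$ is affine. ∎

## 8. Scope

**The density hypothesis cannot be dropped.** Take $G=\lambda$ and $\mathcal L=\mathbb R\cdot(1-2\lambda^2)^{-1}$, which is not QI. For $K=t/(1-2\lambda^2)$ with $t\ne0$,

$$K(1-GK)^{-1}=\frac{t}{1-t\lambda-2\lambda^2}.$$

The product of the poles is $-1/2$, so this map is unstable. Thus $\mathcal F=\{0\}$, which is convex.

**Other topologies.** Traps persist in every finer topology, including those given by the $\mathcal H_2$ and $\mathcal H_\infty$ norms of $Q$. Since $\mathcal F$ contains controllers of all orders, adding controller states does not remove a trap.

**What is not claimed.** The constructed cost depends on $K_0$ and $\varepsilon$, so individual non-QI problems may still be benign, as in [9]. The theorems are not complexity lower bounds, and they do not exclude relaxations that represent only an optimal controller. For subspaces of neither type (E) nor type (P), such as static gains, the result is proved for quadratic costs. I do not know whether standard $\mathcal H_2$ costs suffice for every such subspace.

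## References

1. Y. Zheng, L. Furieri, A. Papachristodoulou, N. Li, M. Kamgarpour, *On the equivalence of Youla, system-level and input-output parameterizations*, arXiv:1907.06256.
2. Y. Zheng, L. Furieri, M. Kamgarpour, N. Li, *System-level, input-output and new parameterizations of stabilizing controllers, and their numerical computation*, arXiv:1909.12346.
3. S.-H. Tseng, *Realization, internal stability, and controller synthesis*, arXiv:2009.14328.
4. M. C. de Oliveira, Y. Zheng, *Convex parameterization of stabilizing controllers and its LMI-based computation via filtering*, arXiv:2203.17145.
5. M. Rotkowitz, S. Lall, *A characterization of convex problems in decentralized control*, IEEE Trans. Automat. Control 51 (2006).
6. L. Lessard, S. Lall, *Convexity of decentralized controller synthesis*, IEEE Trans. Automat. Control 61 (2016); arXiv:1305.5859.
7. Y. Zheng, C.-F. Pai, Y. Tang, *Benign nonconvex landscapes in optimal and robust control, Part II: Extended convex lifting*, arXiv:2406.04001.
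8. Y. Zheng, Y. Tang, *No spurious local minima in full-order linear quadratic Gaussian control*, arXiv:2609.32875.
9. L. Furieri, M. Kamgarpour, *First order methods for globally optimal distributed controllers beyond quadratic invariance*, arXiv:1909.10999.
10. H. Feng, J. Lavaei, *Connectivity properties of the set of stabilizing static decentralized controllers*, SIAM J. Control Optim. 58 (2020).
11. K. Zhou, J. C. Doyle, K. Glover, *Robust and Optimal Control*, Prentice Hall, 1996.
12. B. Hu, Y. Zheng, *Connectivity of the feasible and sublevel sets of dynamic output feedback control with robustness constraints*, arXiv:2203.11177.
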